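\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsfonts,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Implicit Dynamic Shannon Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gagie proved that a string of length $m$ and empirical entropy $H$, over
an alphabet of size $n$, has a dynamic prefix-free encoding of
$(H+1)m+O(n\log m)$ bits that can be computed in $O((H+1)m+n\log^2 m)$
time. We give a short, self-contained proof, with time $O((H+1)m)$. The
table commonly used to keep an alphabet sorted by frequency already
describes the current Shannon code. The code therefore never has to be
stored or updated, and adapting to a character takes one swap and three
increments.
\end{abstract}

\section{Introduction}

In dynamic prefix-free coding, a string $S=s_1\cdots s_m$ over the
alphabet $\{0,\ldots,n-1\}$ arrives one character at a time. The encoder
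must write a binary codeword for $s_i$ before it sees $s_{i+1}$. That
codeword must come from a prefix-free code determined by
$s_1\cdots s_{i-1}$, so that the decoder can recognize $s_i$ on reading
its last bit. The length of the encoding is measured against the
empirical entropy
\[H=\sum_{a\,:\,m_a>0}\frac{m_a}{m}\log\frac{m}{m_a}\ ,\]
where $m_a$ counts the occurrences of $a$ in $S$ and logarithms are
binary.

When the frequencies are known beforehand, Shannon's
construction~\cite{Sha48} gives $a$ a codeword of length
$\lceil\log(m/m_a)\rceil$, for at most $(H+1)m$ bits in all, and
Huffman's~\cite{Huf52} gives an optimal code. The classical dynamic
algorithms~\cite{Gal78,Knu85,Vit87} maintain a Huffman tree.
Gagie~\cite[Theorem~4]{Gag05} obtained a better worst-case bound by
maintaining a Shannon code instead. His main theorem says that dynamic
prefix-free coding is possible with
\[(H+1)m+O(n\log m)\]
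bits in $O((H+1)m+n\log^2 m)$ time. The proof imports a dynamic minimax
tree, lets the weights in that tree lag behind the frequencies, and
refreshes them from a background queue. It then bounds the bits lost to
the lag and amortizes the background work. The same paper states a second
route, with $O((H+1)m)$ time and the proof
omitted~\cite[Theorem~9]{Gag05}. That route imports Moffat's structure
for dynamic cumulative frequencies~\cite{Mof99}.

Later algorithms encode in constant time per character, but the bounds
proved for them have larger additive terms. Karpinski and
Nekrich~\cite{KN09} use quantized frequencies and obtain
$O(n\log^2 m)$. Gagie and Nekrich~\cite{GN09} use delayed frequencies and
obtain $O(n\log^{5/2}m)$. The simplest of these algorithms~\cite{Gag22}
rebuilds a lookup table from time to time, and uses $(H+1)m+o(m)$ bits
provided $n=o(m^{1/2}/\log m)$. The closest to ours is in Gagie's
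thesis~\cite[Chapter~2]{Gag09}. It starts every count at 1, keeps the
alphabet sorted by count and uses a canonical code~\cite{SK64}. It finds
the number of codewords of each length by binary searches, run in the
background on staggered copies of its data structures, and its additive
term is $O(n\log^3 m)$.

In this paper we prove Gagie's theorem with four plain arrays. A standard
way to keep the alphabet sorted uses a table that records, for each $k$,
how many characters have count at least $k$; see Ryabko, Astola and
Egiazarian~\cite{RAE03} and Brisaboa et al.~\cite{BFNP04}. Our
observation is that, if the counts sum to $t$, then entry
$\lceil t/2^j\rceil$ of this table is the number of Shannon codewords of
length at most $j$. One such lookup per bit suffices to encode and to
decode. When $t$ grows, many codewords may change at once, but we simply
read different entries of the table. Thus the proof needs no tree,
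partial-sums structure, lag, rebuilding or amortization. The other
ingredients are known, and we credit and prove them where they are used.

Section~\ref{analysis_section} bounds the sum of the codeword lengths.
Section~\ref{algorithm_section} gives the algorithm and completes the
proof. Section~\ref{variations_section}, which that proof does not need,
recovers two further claims from~\cite{Gag05}: space proportional to the
number of distinct characters in $S$, and length-restricted coding.

As in~\cite{Gag05}, we assume $m\geq n$ and work on a unit-cost RAM whose
words have $\Omega(\log m)$ bits. Our algorithms are deterministic and
are not told $m$. We also assume $n\geq2$, since for $n=1$ it is enough
to write one bit per character.

\section{Analysis of Add-One Shannon Coding}
\label{analysis_section}

Just before $s_i$ is encoded, let the \emph{weight} $w_i(a)$ of a
character $a$ be one more than its number of occurrences in
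$s_1\cdots s_{i-1}$. The weights sum to $t_i=n+i-1$. We will encode $s_i$
with exactly $\lceil\log(t_i/w_i(s_i))\rceil$ bits. Every weight is
positive, so first occurrences need no special treatment. The following
calculation is standard in the analysis of adaptive arithmetic coding
(see, e.g.,~\cite{HV92}).

\begin{lemma}
\label{product_lemma}
\[\sum_{i=1}^m\log\frac{t_i}{w_i(s_i)}
\leq Hm+\log\binom{m+n-1}{n-1}\ .\]
\end{lemma}

\begin{IEEEproof}
Let $a$ range over the characters in $S$. The successive occurrences of
$a$ are encoded with weights $1,\ldots,m_a$, so
\begin{align*}
\prod_{i=1}^m\frac{t_i}{w_i(s_i)}
&=\frac{n(n+1)\cdots(n+m-1)}{\prod_a m_a!}\\
&=\binom{m+n-1}{n-1}\,\frac{m!}{\prod_a m_a!}\ .
\end{align*}
The last fraction is at most $2^{Hm}$, because
\[\frac{m!}{\prod_a m_a!}\,2^{-Hm}
=\frac{m!}{\prod_a m_a!}\prod_a\left(\frac{m_a}{m}\right)^{m_a}\]
is one term in the expansion of $(\sum_a m_a/m)^m=1$.
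\end{IEEEproof}

\begin{theorem}
\label{length_theorem}
The sum of the lengths $\lceil\log(t_i/w_i(s_i))\rceil$ is at most
$(H+1)m+(n-1)\log(m+1)$. It is also at most $(H+3)m$.
\end{theorem}

\begin{IEEEproof}
Rounding up adds at most $m$ to the sum in Lemma~\ref{product_lemma}. The
binomial coefficient equals $\prod_{k=1}^{n-1}(1+m/k)\leq(m+1)^{n-1}$,
and it is also at most $2^{m+n-1}\leq2^{2m}$.
\end{IEEEproof}

\section{Implicit Dynamic Shannon Coding}
\label{algorithm_section}

It remains to produce prefix-free codewords of these lengths in constant
time per bit. We drop the subscript $i$ and write
$\ell(a)=\lceil\log(t/w(a))\rceil$. Since $n\geq2$, we always have
$w(a)<t$ and $\ell(a)\geq1$. Besides $t$ and the array of weights, we
store three arrays:
\begin{itemize}
\item $A[0..n-1]$ lists the characters by non-increasing weight;
\item $P[a]$ is the position of $a$ in $A$;
\item $G[k]$, for $1\leq k\leq t$, is the number of characters of weight
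at least $k$.
\end{itemize}
Initially $A[a]=P[a]=a$, $G[1]=n$ and $G[2]=\cdots=G[n]=0$. We place $G$
last in memory, where it can grow.

After each character $a$, the encoder and the decoder both do the
following.

\medskip
\noindent\textsc{Update}$(a)$:
\begin{enumerate}
\item Let $k=w(a)+1$.
\item Swap $a$ with the character $A[G[k]]$, adjusting $P$.
\item Increment $w(a)$, $G[k]$ and $t$, and then set $G[t]=0$.
\end{enumerate}
\medskip

\noindent
The characters heavier than $a$ fill the first $G[k]$ cells of $A$, so
$A[G[k]]$ is the first character with the same weight as $a$. Moving $a$
there and incrementing its weight therefore keeps $A$ sorted. Of the
numbers recorded in $G$, only the $k$th changes, and the new last entry
is correct because every weight is less than $t$. This kind of swap goes
back to dynamic Huffman coding~\cite{Gal78}.

For $j\geq0$, define
\[N_j=G\bigl[\lceil t/2^j\rceil\bigr]\ .\]
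We do not store these numbers, since each is available from one shift and
one lookup. Weights are integers and $A$ is sorted, so
\begin{equation}
\label{key_equation}
\ell(a)\leq j\iff w(a)\geq\lceil t/2^j\rceil\iff P[a]<N_j\ .
\end{equation}
Thus $N_j$ counts the characters with $\ell(a)\leq j$, and
$N_0\leq N_1\leq\cdots$.

To encode a character, we average its position with these numbers in
turn, rounding down, and write the remainders. To decode, we undo the
averaging. This is a rearrangement of the usual bit-by-bit procedure for
canonical codes~\cite{SK64,MT97}.

\medskip
\noindent\textsc{Encode}$(a)$:
\begin{enumerate}
\item Set $y=P[a]$. Find the least $\ell$ with $y<N_\ell$ by trying
$0,1,2,\ldots$.
\item For $j=\ell-1$ down to $0$, set $b_j=(y+N_j)\bmod2$ and replace $y$
by $\lfloor(y+N_j)/2\rfloor$.
\item Write $b_0\cdots b_{\ell-1}$.
\end{enumerate}
\medskip

\noindent\textsc{Decode}:
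\begin{enumerate}
\item Set $y=0$ and $j=0$.
\item While $y\geq N_j$, read a bit $b$, replace $y$ by $2y+b-N_j$ and
increment $j$.
\item Return $A[y]$.
\end{enumerate}
\medskip

For example, suppose the weights are $5,2,1,1$, so $t=9$. Then
$N_0,\ldots,N_4$ are $G[9]$, $G[5]$, $G[3]$, $G[2]$, $G[1]$, which equal
$0,1,1,2,4$. The codewords are $0$, $100$, $1010$ and $1011$.

\begin{lemma}
\label{code_lemma}
\textsc{Encode}$(a)$ writes $\ell(a)$ bits. On any input that begins with
those bits, \textsc{Decode} reads exactly those bits and returns $a$. In
particular, the code is prefix-free.
\end{lemma}

\begin{IEEEproof}
By~(\ref{key_equation}), the encoder finds $\ell=\ell(a)$. Let
$y_\ell=P[a],y_{\ell-1},\ldots,y_0$ be its successive values of $y$.
These are non-negative integers with
\begin{equation}
\label{step_equation}
2y_j+b_j=y_{j+1}+N_j\qquad(0\leq j<\ell)\ .
\end{equation}

First, the encoder ends where the decoder starts. Using
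(\ref{step_equation}), and then $y_\ell<N_j$ for all $j\geq\ell$, we get
\[y_0\leq\sum_{j<\ell}\frac{N_j}{2^{j+1}}+\frac{y_\ell}{2^\ell}
<\sum_{j\geq0}\frac{N_j}{2^{j+1}}\ .\]
Each character $c$ contributes
$\sum_{j\geq\ell(c)}2^{-j-1}=2^{-\ell(c)}\leq w(c)/t$ to the last sum, so
that sum is at most 1. Hence $y_0=0$.

Second, $y_j\geq N_j$ for all $j<\ell$. Indeed, $y_\ell\geq N_{\ell-1}$
by the choice of $\ell$. Whenever $y_{j+1}\geq N_j$, averaging gives
$y_j\geq N_j$, and so also $y_j\geq N_{j-1}$ if $j>0$.

By~(\ref{step_equation}), therefore, the decoder passes through
$y_0,y_1,\ldots$ and first stops at $y_\ell=P[a]<N_\ell$, where it
returns $a$. Finally, if the codeword for $a$ is a prefix of the codeword
for $c$, then decoding the latter returns both $a$ and $c$, so $a=c$.
\end{IEEEproof}

Gagie's theorem now follows.

\begin{theorem}
\label{main_theorem}
Implicit dynamic Shannon coding is a dynamic prefix-free coding algorithm
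that writes at most
\[(H+1)m+(n-1)\log(m+1)\]
bits. Encoding and decoding $S$ each take $O((H+1)m)$ time.
\end{theorem}

\begin{IEEEproof}
The arrays depend only on the characters already processed. By
Lemma~\ref{code_lemma} and induction, the decoder holds the same arrays
as the encoder and recovers each character on reading its last bit.
Initialization takes $O(n)\subseteq O(m)$ time, \textsc{Update} takes
constant time, and \textsc{Encode} and \textsc{Decode} take constant time
per bit. The two bounds in Theorem~\ref{length_theorem} give the length
and the time, respectively.
\end{IEEEproof}

\section{Variations on Implicit Dynamic Shannon Coding}
\label{variations_section}

\subsection{Coding in Less Space}

The array $G$ occupies $O(m)$ words. Gagie's theorem does not mention
space, but his introduction notes that $O(\sigma)$ words suffice, where
$\sigma$ is the number of distinct characters in $S$. We can match this
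without changing the encoding. The time per bit then becomes amortized
rather than worst-case.

\begin{theorem}
The bounds in Theorem~\ref{main_theorem} can be achieved with $O(\sigma)$
words of working space.
\end{theorem}

\begin{IEEEproof}
Suppose $d$ distinct characters have been seen. They fill the first $d$
positions of $A$, and we keep their weights by position in an array that
doubles when full. All later positions have weight 1. Let the current
character $a$ have position $r$ and codeword length $\ell$. At most $2^j$
characters have weight at least $t/2^j$, so $r<N_\ell\leq2^\ell$.

We first remove $G$. \textsc{Update} needs the first position of weight
$w(a)$, which binary search among positions $0,\ldots,r$ finds in
$O(\ell)$ time. \textsc{Encode} and \textsc{Decode} need
$N_0,\ldots,N_\ell$. If $2^j\geq t$, then $N_j=n$. Otherwise $N_j\leq d$,
and we keep a counter $U_j$ with $N_j\leq U_j\leq d$, created with value
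$d$ as soon as $2^j<t$. To evaluate $N_j$, we decrement $U_j$ while it is
positive and position $U_j-1$ has weight less than $t/2^j$. This leaves
$U_j=N_j$.

An update shortens no codeword except possibly that of $a$, and shortens
that one by at most a bit. Hence only $N_{\ell-1}$ can increase, by at
most 1, and we restore the invariant by setting $U_{\ell-1}$ to
$\min(U_{\ell-1}+1,d)$ with the new value of $d$. Each $U_j$ starts at no
more than $2^j<2m$, so the starting values sum to $O(m)$. There are at
most $m$ increments, and so $O(m)$ decrements. The $O(\log m)$ counters
have $O(\log(d+2))$ bits each, so they pack into $O(\log(d+2))$ words. We
widen their fields when $d$ reaches a power of 2. This takes $O(\log t)$
time and happens only at a first occurrence, when
$\ell=\lceil\log t\rceil$.

Next we store $A$ and $P$ sparsely. We record the pair $(q,A[q])$ only if
position $q$ has taken part in a swap; otherwise $A[q]=q$. There are at
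most $2d$ pairs, namely those for the first $d$ positions and at most one
more for each first occurrence. Put a pair in group $g$ if
$2^g\leq\log(q+2)<2^{g+1}$, and keep the non-empty groups in a list in
increasing order of $g$. Each group is held in two balanced search trees,
keyed by position and by character, on which operations take $O(2^g)$
time.

Reading or changing $A[q]$ for $q\leq r$ then takes
$O(\log(r+2))\subseteq O(\ell)$ time. To find $P[a]$, we search the
groups in order. The costs grow geometrically, so a successful search
also takes $O(\ell)$ time. An unsuccessful search takes $O(\log n)$ time,
but in that case $a$ is new, $P[a]=a$ and $\ell\geq\log n$.

Altogether we spend $O(m)$ time on decrements and constant time per bit
on everything else.
\end{IEEEproof}

\subsection{Length-Restricted Coding}

Gagie limits the codeword lengths by mixing the current distribution with
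the uniform one~\cite[Theorem~5]{Gag05}. In the algorithm of
Section~\ref{algorithm_section}, his mixture changes only which entries
of $G$ are read.

\begin{theorem}
Let $\lambda\geq1$ be a fixed integer. There is a dynamic prefix-free
coding algorithm that takes $O((H+1)m)$ time, uses no codeword longer
than $\lceil\log n\rceil+\lambda$, and writes at most
\[\left(H+1+\frac{1}{(2^\lambda-1)\ln2}\right)m+(n-1)\log(m+1)\]
bits.
\end{theorem}

\begin{IEEEproof}
Let $p(a)=(1-2^{-\lambda})w(a)/t+2^{-\lambda}/n$ and redefine
$\ell(a)=\lceil\log(1/p(a))\rceil$, which is at most
$\lceil\log n\rceil+\lambda$. Now $\ell(a)\leq j$ exactly when
\[w(a)\geq k_j
=\left\lceil\frac{t\,(2^\lambda n-2^j)}{2^jn\,(2^\lambda-1)}\right\rceil\ .\]
Take $N_j=G[k_j]$, read as $n$ if $k_j<1$ and as $0$ if $k_j>t$. Again
$\ell(a)\leq j$ exactly when $P[a]<N_j$, and
$\sum_c2^{-\ell(c)}\leq\sum_cp(c)=1$. These are the only facts used in
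the proof of Lemma~\ref{code_lemma}. Finally,
\[\log\frac{1}{p(a)}-\log\frac{t}{w(a)}
\leq\log\frac{2^\lambda}{2^\lambda-1}
\leq\frac{1}{(2^\lambda-1)\ln2}\ ,\]
so the length and time follow from Lemma~\ref{product_lemma} as before.
\end{IEEEproof}

\end{document}
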